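\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sX}{\mathcal{X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[Smooth limits of complete intersections]
{Smooth Limits of Complete Intersections of Prime Multidegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
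We show that Mori's question on smooth limits of hypersurfaces of prime
degree has a negative answer for complete intersections. In every codimension
$c\geq 3$ there are complete intersections of prime multidegree and of dimension
at least three with a smooth projective limit which is not even a weighted
complete intersection. The simplest ones are cut out by three quintics in $\PP^6$.

For curves in $\PP^3$ we prove a partial result in the opposite direction, on
the question of Koll\'ar and Peskine.
\end{abstract}

\maketitle

\section{Introduction}

A small deformation of a smooth complete intersection of dimension $n\geq 3$ is
again a complete intersection. To understand deformations in the large one must
also know the smooth limits of such manifolds, and about these much less is known.

Mori \cite{mori} observed that hypersurfaces of degree $ab$ specialize to
$a$-sheeted coverings of hypersurfaces of degree $b$. These limits are weighted
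complete intersections. He asked whether, for $n\geq 3$, every smooth projective
limit of hypersurfaces of \emph{prime} degree is a hypersurface. Ottem and
Schreieder \cite{os} proved this for quintics and for septic threefolds.
The restriction on $n$ is needed: see \cite{horikawa}, \cite{griffin} and
\cite{ds} for counterexamples among surfaces and curves.

In this paper we consider the same question in higher codimension:

\medskip
\emph{Is every smooth projective limit of complete intersections of dimension
$n\geq 3$, all of whose degrees are prime, again a complete intersection?}
\medskip

As for hypersurfaces, primality rules out weighted complete intersections as
counterexamples (remark \ref{prime}). DeVleming, Li and Torres
\cite[Theorem 6.15]{dlt} recently found a smooth limit of surfaces of type
$(3,7)$ in $\PP^4$ which is not a complete intersection. This is the closest
earlier result known to us. It concerns $n=2$, where the statement already
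fails for hypersurfaces.

Our main result answers the question in the negative. We work over $\CC$.

\begin{thm}\label{main}
Let $n\geq 3$, and let $\overline d=(d_1,\dots,d_c)$ be a list of prime numbers.
Assume that one of the following holds:
\begin{enumerate}
\item $n\leq 4$, and $\overline d$ contains three copies of an odd prime
$p\equiv 2 \pmod 3$;
\item $n\leq 4$, and $\overline d$ contains four copies of an odd prime $p$;
\item $n\leq 4$, and $\overline d$ contains five copies of $2$;
\item $n\leq 6$, and $\overline d$ contains ten copies of $2$;
\item $n\leq 8$, and $\overline d$ contains twenty-seven copies of $2$ and one of $3$.
\end{enumerate}
Then there is a smooth projective family $\sX\to T$ over a smooth pointed curve
$(T,0)$ such that $X_t$ is a complete intersection of type $\overline d$ in
$\PP^{n+c}$ for $t\neq 0$, while $X_0$ is isomorphic neither to a complete
intersection nor to a weighted complete intersection.

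In cases (3), (4), (5) the whole family is embedded in $\PP^{n+c}\times T$.
\end{thm}

Thus there are counterexamples for every prime, in every codimension $c\geq 3$,
and in every dimension $3\leq n\leq 8$. In particular, smooth weighted complete
intersections of dimension at least three are not closed under smooth projective
specialization. Mori's own question, the case $c=1$, is not settled here.

The construction combines two known techniques. The first is to pull back the
equations of a weighted homogeneous space \cite{cr}, taking a coordinate of
degree zero as deformation parameter (compare \cite{bcp}). This gives cases
(3)--(5). The second is the triangular system of equations by which, in Mori's
example and in the iterated univariate coverings of Catanese and Lee \cite{cl},
extra variables can be eliminated for $t\neq 0$, but are only integral over the
others for $t=0$. Inserting such a system in the equations of the spinor variety
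brings the codimension down to three.

In codimension two there is an older question, due to Koll\'ar and Peskine
(\cite[p.~278]{bc}, see also \cite{eh}): is a smooth curve in $\PP^3$ which is a
limit of complete intersections itself a complete intersection? By Serre's
construction it leads to asking whether a rank two bundle on $\PP^3$ which is a
limit of split bundles must split. The answer is negative in positive
characteristic \cite{mk}. Over $\CC$, Kumar \cite{kumar} restated the case of
trivial bundles in terms of morphisms from $\PP^3$ to the affine Grassmannian.
We do not settle this question either, but theorem \ref{split} gives a positive
answer when the splitting of the general fibre vanishes nowhere to second order.

\section{Degenerations of affine space}

\begin{defin}\label{key}
Give positive integer weights to variables $x=(x_1,\dots,x_r)$ and
$y=(y_1,\dots,y_s)$, and weight $0$ to $t$. A {\bf key family} is an irreducible
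closed subvariety $V\subset \Af^1_t\times\Af^r_x\times\Af^s_y$ with the following
properties, where $V_0:=V\cap\{t=0\}$.
\begin{itemize}
\item[(K1)] Over $t\neq 0$, $V$ is a graph $y_j=t^{-e_j}F_j(x)$, $j=1,\dots,s$,
where $F_j$ is a weighted homogeneous polynomial of the same degree as $y_j$.
\item[(K2)] $V$ is Cohen--Macaulay, and its local ring at the origin is not a
complete intersection.
\item[(K3)] The map $t:V\to\Af^1$ is smooth at the points of $V_0$ where $x\neq 0$.
\end{itemize}
We set $\Sigma:=V_0\cap\{x=0\}$ and $\delta(V):=r-\dim\Sigma$.
\end{defin}

By (K1), $V$ has dimension $r+1$ and is invariant under the $\CC^*$-action given
by the weights.

Our examples are the affine cones over three Hermitian symmetric spaces $G/P$,
in their minimal embeddings. We recall their classical parametrizations
(see \cite{lm}): each cone is the closure of the graph described below.

\begin{itemize}
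\item[(S)] {\bf The spinor tenfold}, of degree $12$, with $r=10$, $s=5$.
Here $x=(x_{ij})$ is a skew $5\times5$ matrix and $ty_i=F_i(x)$, where
$(-1)^{i+1}F_i$ is the Pfaffian obtained by deleting row and column $i$.
On the graph, hence on $V$, we have
\begin{equation}\label{rows}
\sum_{j=1}^5x_{ij}y_j=0,\qquad i=1,\dots,5.
\end{equation}

\item[(C)] {\bf The Cayley plane}, of degree $78$, with $r=16$, $s=10$.
Here $x$ is a column of two complex octonions, $y$ is a Hermitian $2\times2$
octonionic matrix, and $ty=x\,\overline x^{\,T}$. On $V$ we have $\det y=0$.

\item[(F)] {\bf The Freudenthal variety}, of degree $13110$, with $r=27$, $s=28$.
Here $x$ lies in the exceptional Jordan algebra $\mathbb J$,
$y=(y',y'')\in\mathbb J\oplus\CC$, and $ty'=x^\#$, $t^2y''=\det x$, where $x^\#$
is the adjugate. Since $(x^\#)^\#=\det(x)\,x$, on $V$ we have $(y')^\#=y''x$.
\end{itemize}

The {\bf standard weights} are $1$ for the $x_i$ and $\deg F_j$ for $y_j$.
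In case (S) we may also use
\begin{equation}\label{weights}
\deg x_{ij}=a_i+a_j,\qquad \deg y_i=\sum_{j\neq i}a_j ,
\end{equation}
for any positive $a_1,\dots,a_5\in\frac12+\ZZ$.

\begin{prop}\label{cones}
With any of these weights, the cones (S), (C), (F) are key families, and
$\delta(V)$ is at least $5$, $7$, $9$ respectively.
\end{prop}

\begin{proof}
(K1) is clear. The cone over $G/P$, embedded by a complete linear system, is
Cohen--Macaulay and its ideal is generated by quadrics \cite{ram}. If it were a
complete intersection, its degree would be a power of $2$. This proves (K2).

For (K3), write $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$,
where $\mathfrak g_0\oplus\mathfrak g_1$ is the Lie algebra of $P$. The ambient
space is an irreducible representation $W=W_0\oplus W_1\oplus\cdots$. Here $W_0$
is the highest weight line, with coordinate $t$, and $W_1=\mathfrak g_{-1}W_0$ has
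coordinates $x$. The vectors of $W_1$ killed by $\mathfrak g_1$ form a
$\mathfrak g_0$-submodule. It is zero, since otherwise $W$ would contain a second
highest weight line. Hence, if $v\in V$ has $x\neq0$, there is
$\xi\in\mathfrak g_1$ with $t(\xi v)\neq0$. As $V$ is smooth at $v$ and $\xi v$ is
tangent to it, $t$ is a submersion at $v$.

Finally we bound $\dim\Sigma$. In case (S), $\Sigma\subset\Af^5$. In case (C),
$\Sigma$ lies in the quadric $\det y=0$, of dimension $9$. In case (F), $\Sigma$
lies in $\{(y')^\#=0\}\times\Af^1$. The first factor is the cone over the Cayley
plane, so $\dim\Sigma\leq 18$.
\end{proof}

\begin{remark}
In case (S), $V_0\setminus\Sigma$ is a rank three vector bundle over the punctured
cone of $Gr(2,5)$. This relation between the spinor variety and the Grassmannian
is well known: it is used for instance in \cite[Proposition 4.4]{iim}. The
degenerations in case (3) of theorem \ref{main} can also be seen as dynamic
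intersections in the sense of \cite[Chapter 11]{fulton}.
\end{remark}

\section{Deformations to complete intersections}

Following \cite{mori}, a {\bf weighted complete intersection} is a variety
$X=\Proj R$, where $R$ is the quotient of a positively graded polynomial ring by
a homogeneous regular sequence, such that $\CC^*$ acts freely on the punctured
affine cone. Ordinary complete intersections are included. If $\dim X\geq3$, then
$\hol_X(1)$ generates $\Pic X$ \cite[Theorem 3.7]{mori}, and
$R=\bigoplus_mH^0(X,\hol_X(m))$, because $R$ has depth at least two.

\begin{remark}\label{prime}
Suppose that a smooth limit $X_0$ of complete intersections of dimension $n\geq3$
and prime multidegree $\overline d$ is a weighted complete intersection. Then it
is an ordinary one.

Indeed, $H^1(\hol_{X_0}(m))=0$ for all $m$, so the Hilbert series is constant in
the family. Take a minimal presentation of the ring of $X_0$. Comparing the
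factors $1-q^m$ of the two series, we see that the degree of each relation is
either one of the $d_j$ or one of the weights. Let $a$ be the largest weight. If
$a>1$, the corresponding coordinate point is not on $X_0$, so some relation
contains a pure power of that variable, with exponent at least $2$. Its degree is
composite and larger than $a$, a contradiction.
\end{remark}

\begin{defin}\label{triang}
Let $V$ be a key family and let $b\leq s$. A {\bf triangular substitution with
$b$ free variables} is a collection of polynomials
$\psi_i(y_{b+1},\dots,y_s)$, $i=1,\dots,r$, each zero or weighted homogeneous of
the same degree as $x_i$, such that:
\begin{itemize}
\item[(T1)] if $j>b$ and $x_i$ occurs in $F_j$, then $\psi_i$ involves only
$y_{j+1},\dots,y_s$;
\item[(T2)] every point of $V$ with $y_1=\dots=y_b=0$ and $x=\psi(y)$ has $y=0$,
and hence also $x=0$.
\end{itemize}
The {\bf trivial substitution} is the one with $b=s$ and $\psi=0$.
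\end{defin}

Fix such a substitution and integers $n$ and $c\geq b$, and put $N:=n+c$. Set
$d_j:=\deg y_j$ for $j\leq b$, and let $d_{b+1},\dots,d_c\geq2$ be arbitrary. Let
$z=(z_0,\dots,z_N)$ be variables of weight one. Choose forms $f_i(z)$ of degree
$\deg x_i$ and $g_j(z)$ of degree $d_j$. We define
$\widehat\sX\subset V\times\Af^{N+1}$ by the $r+c$ equations
\begin{equation}\label{family}
\begin{cases}
x_i=\psi_i(y)+f_i(z), & i=1,\dots,r,\\
y_j=g_j(z), & j=1,\dots,b,\\
g_j(z)=0, & j=b+1,\dots,c.
\end{cases}
\end{equation}
Its coordinate ring is graded, with $\CC[t]$ in degree zero. Taking $\Proj$ we
obtain a projective morphism $\sX\to\Af^1$, with fibres $X_t$.

\begin{thm}\label{general}
Assume that $3\leq n\leq\delta(V)-1$ and that the forms $f_i,g_j$ are general. Then:

1) for $t\neq0$, $X_t$ is isomorphic to a subscheme of $\PP^N$ defined by $c$
equations of degrees $d_1,\dots,d_c$;

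2) $\sX$ is smooth of relative dimension $n$, with nonempty fibres, over a
neighbourhood $T$ of $0$;

3) $X_0$ is not isomorphic to a weighted complete intersection.
\end{thm}

\begin{proof}
By (T2), a point of $\widehat\sX$ with $z=0$ has $x=y=0$. Therefore
$\widehat\sX\cap\{z\neq0\}$ is a principal $\CC^*$-bundle over $\sX$, and
$\hol_\sX(1)$ is a relatively ample line bundle.

1) For $t\neq0$ the first line of \eqref{family} eliminates $x$. By (K1), the
equations of $V$ then become
$$t^{e_j}y_j=F_j\bigl(\psi(y)+f(z)\bigr),\qquad j=1,\dots,s.$$
By (T1), those with $j=s,s-1,\dots,b+1$ express successively
$y_s,\dots,y_{b+1}$ as forms in $z$. The variables $y_1,\dots,y_b$ are eliminated
by the second line of \eqref{family}. There remain the equations
$$t^{e_j}g_j(z)=F_j\bigl(\psi(y(z))+f(z)\bigr)\quad(j\leq b),
\qquad g_j(z)=0\quad(j>b).$$

2) By 1), $X_t\neq\emptyset$ for $t\neq0$, so $X_0\neq\emptyset$ by properness.
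Let $\Lambda$ be the vector space of all choices of $(f,g)$, and let
$$I\subset V_0\times(\Af^{N+1}\setminus\{0\})\times\Lambda$$
be defined by \eqref{family}. Evaluation of $(f,g)$ at a point $z\neq0$ is a
surjection $\Lambda\to\CC^{r+c}$. Hence $I$ is an affine bundle of rank
$\dim\Lambda-r-c$ over $V_0\times(\Af^{N+1}\setminus\{0\})$.

The part of $I$ lying over $\Sigma$ has dimension
$$\dim\Sigma+N+1+\dim\Lambda-r-c=\dim\Lambda+n+1-\delta(V)\leq\dim\Lambda .$$
Its nonempty fibres over $\Lambda$ have positive dimension, since $\CC^*$ acts
freely on them. So it does not dominate $\Lambda$.

The rest of $I$ is smooth of dimension $\dim\Lambda+n+1$, by (K3). By generic
smoothness, for general $(f,g)$ the punctured cone over $X_0$ is smooth of
dimension $n+1$. It is thus a transversal intersection of $r+c$ hypersurfaces in
the manifold $(V_0\setminus\Sigma)\times\Af^{N+1}$. Using (K3) again,
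$\sX\to\Af^1$ is smooth along $X_0$, and we conclude by properness.

3) By 1) and 2), $X_0$ is diffeomorphic to a complete intersection of dimension
at least $3$. So it is connected and simply connected, and $H^2(X_0,\ZZ)$ is
generated by $c_1(\hol_{X_0}(1))$. Hence $\hol_{X_0}(1)$ is the ample generator of
$\Pic X_0$.

Let $R$ be the quotient of $\CC[V][z]$ by $t$ and by the equations
\eqref{family}. The ring $\CC[V][z]$ is Cohen--Macaulay of dimension $r+N+2$, and
$$\dim R=n+1=(r+N+2)-(1+r+c).$$
Thus at the origin we have divided by a regular sequence. It follows that $R$ is
Cohen--Macaulay, whence $R=\bigoplus_mH^0(X_0,\hol_{X_0}(m))$.

A local ring is a complete intersection if and only if its quotient by a regular
sequence is one. So, by (K2), $R$ is not a complete intersection. But for a
weighted complete intersection of dimension at least $3$, the section ring of the
ample generator of the Picard group is a complete intersection.
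\end{proof}

\section{Limits of split bundles of rank two}

This section is independent of the previous two. Let $\Delta$ be a disc with
coordinate $t$.

\begin{thm}\label{split}
Let $\sE$ be a holomorphic vector bundle of rank two on $\PP^3\times\Delta$. Let
$s_i\in H^0(\sE(m_i))$, $i=1,2$, define an isomorphism
$\hol(-m_1)\oplus\hol(-m_2)\to\sE$ over $t\neq0$. Assume that
\begin{itemize}
\item[$(*)$] there is no point $x\in\PP^3$ such that both $s_1(x,t)$ and
$s_2(x,t)$ vanish to order at least two at $t=0$.
\end{itemize}
Then $\sE\cong\hol(-m_1)\oplus\hol(-m_2)$.
\end{thm}

\begin{proof}
Let $k$ be the order of vanishing of $s_1\wedge s_2$ along $t=0$. Among the pairs
satisfying the hypotheses choose one with $k$ minimal, and suppose that $k>0$. We
may assume that $g:=m_2-m_1\geq0$. A bar denotes restriction to $t=0$.

\medskip
{\em Step 1: a pencil and a rational function of degree $-2$.}

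If $\bar s_1=0$, we can replace $s_1$ by $s_1/t$. If $\bar s_2=q\bar s_1$ for a
form $q$ of degree $g$, possibly zero, we can replace $s_2$ by $(s_2-qs_1)/t$.
Both operations preserve $(*)$ and lower $k$, so neither is possible. Hence
$\bar s_2=(\beta_2/\beta_1)\bar s_1$ for coprime forms $\beta_1,\beta_2$ of
positive degrees, and $\bar s_i$ is divisible by $\beta_i$. Both $\bar s_i$ vanish
on the curve
$$Z:=\{\beta_1=\beta_2=0\},$$
so $k\geq2$. Consequently
$$s_2\equiv(\varphi_0+t\varphi_1)\,s_1\pmod{t^2},$$
where $\varphi_0=\beta_2/\beta_1$ and $\varphi_1$ are homogeneous rational
functions of degree $g$.

Choose coordinates such that the line $z_0=z_1=0$ does not meet $Z$. Then
$\zeta:=z_1/z_0$ defines a finite map $Z\to\PP^1$. Put
$$\{A,B\}:=\frac{\partial A}{\partial z_2}\frac{\partial B}{\partial z_3}
-\frac{\partial A}{\partial z_3}\frac{\partial B}{\partial z_2},
\qquad J:=\{1/\varphi_1,\ \varphi_0\}.$$
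We shall see in Step 3 that $\varphi_1\neq0$. Thus $J$ is a rational section of
$\hol_{\PP^3}(-2)$.

\medskip
{\em Step 2: dicritical divisors.}

Let $\pi:Y\to\PP^3$ be a birational morphism from a smooth projective threefold
such that $\lambda:=\beta_2/(z_0^g\beta_1)$ is a morphism on $Y$ and
$\pi^{-1}(Z)$ is a divisor. Call a component $E$ of $\pi^{-1}(Z)$
{\bf dicritical} if $(\zeta,\lambda):E\to\PP^1\times\PP^1$ is dominant.

For general $\lambda_0$, take a component of the fibre $\{\lambda=\lambda_0\}$
which is birational to its image in $\PP^3$. Let $S$ be the normalization of this
image, and $H$ the pull back to $S$ of the hyperplane class. On $S$ we have
$\beta_2=\lambda_0z_0^g\beta_1$, while $\beta_1$ does not vanish identically.
Hence the components $\Gamma_i$ of the ample divisor $\dv(\beta_1|_S)$ map onto
components of $Z$.

The strict transform of $\Gamma_i$ in $Y$ lies in a component $E$ of
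$\pi^{-1}(Z)$. Since $\lambda_0$ is general, $\lambda$ is not constant on $E$.
Moreover $\zeta$ is not constant on $\Gamma_i$. So $E$ is dicritical, and in
particular dicritical divisors exist.

\medskip
{\em Step 3: each $x\in Z$ has a neighbourhood $U$ with a holomorphic section
$J_U$ of $\hol(-2)$ such that, for each dicritical $E$, the function $J/J_U$
takes the value $1$ on a dense open set of $E\cap\pi^{-1}(U)$.}

Dehomogenize by $z_0$ or by $z_1$, whichever does not vanish at $x$. Note that
$z_0,z_1$ are constants for the bracket.

By $(*)$, one of the $s_i(x,t)$ vanishes to order exactly one. Exchanging $s_1$
and $s_2$ replaces $(\varphi_0,\varphi_1)$ by
$(1/\varphi_0,-\varphi_1/\varphi_0^2)$. This does not change the form
$d\varphi_0/\varphi_1$, nor therefore $J$. So in this step we may assume that
$s_1$ has order one.

In a general local frame of $\sE$, the first component $a$ of $s_1$ has order one
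in $t$ at $x$, and $\bar a\not\equiv0$. Let $b$ be the first component of $s_2$.
By the Weierstrass preparation and division theorems, after rescaling the frame,
$$a=t-w,\qquad b=v+(t-w)(\xi_0+t\xi_1+\cdots),$$
with $w,v,\xi_i$ holomorphic on a neighbourhood $U$ of $x$. The function $w$
vanishes on $Z\cap U$, but not identically. Expanding $b/a$ we get
\begin{equation}\label{jets}
\varphi_0=\xi_0-\frac vw,\qquad \varphi_1=\xi_1-\frac v{w^2}.
\end{equation}

Setting $t=w$ in the equation $s_1\wedge s_2=t^k\cdot(\text{unit})$ shows that $v$
divides $w^k$. Hence $dw\wedge dv/v$ has no pole along any component of
$\{v=0\}$, and is holomorphic. (It is the pull back of the usual symplectic form
of the singularity $A_{k-1}$.) Therefore
$$J_U:=\{w,v\}/v$$
is holomorphic. On the planes $\zeta=\text{const}$ we have
$$J_U\,dz_2\wedge dz_3=dw\wedge\frac{dv}v,\qquad
J\,dz_2\wedge dz_3=d(1/\varphi_1)\wedge d\varphi_0 .$$

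At a general point of a dicritical divisor $E=\{\tau=0\}$, the functions
$\zeta,\varphi_0,\tau$ are local coordinates on $Y$, and
$w=\tau^\rho\cdot(\text{unit})$ with $\rho\geq1$. Since $\pi(E)$ is a curve, the
restriction of $\xi_0$ to $E$ is locally a function of $\zeta$ alone. So
$\theta:=\xi_0-\varphi_0$ is a unit at a general point of $E$, and
$\partial\theta/\partial\varphi_0=-1+O(\tau)$. By \eqref{jets},
$$v=w\theta,\qquad \varphi_1=\xi_1-\theta/w .$$
In particular $\varphi_1\neq0$, and $1/\varphi_1=-(w/\theta)(1+O(\tau))$. Modulo
$d\zeta$, both
$$dw\wedge\frac{dv}{v}=dw\wedge\frac{d\theta}{\theta}
\qquad\text{and}\qquad d(1/\varphi_1)\wedge d\varphi_0$$
are therefore of the form
$$-\frac{\rho\, w}{\theta}\,\bigl(1+O(\tau)\bigr)\,\frac{d\tau}{\tau}\wedge d\varphi_0 .$$
Since $\rho\neq0$, we obtain $J/J_U=1+O(\tau)$, as claimed.

\medskip
{\em Step 4: conclusion.}

Cover $Z$ by finitely many such neighbourhoods $U$. The zeros and poles of
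$J/J_U$ meet each dicritical divisor in at most countably many curves. So, taking
$\lambda_0$ outside a countable set, we may assume that on $S$ each $J/J_U$ is
generically holomorphic along the $\Gamma_i$, with value $1$, wherever these
curves lie over $U$. Write
$$\dv(J|_S)=\sum_i\varepsilon_i\Gamma_i+D,$$
where no $\Gamma_i$ is a component of $D$. Then
$\varepsilon_i=\ord_{\Gamma_i}J_U\geq0$.

The divisor $D$ need not be effective, but we claim that
$(D\cdot\dv\beta_1)_q\geq0$ at each point $q\in\bigcup\Gamma_i$. Let $A$ be the
analytic local ring of $S$ at $q$. It is a normal two-dimensional domain, hence
Cohen--Macaulay. Let $\mathfrak p_1,\dots,\mathfrak p_l$ be the height one primes
containing $\beta_1$, and choose $U$ containing the image of $q$.

The function $h:=J/J_U$ is a unit with residue $1$ at each $\mathfrak p_j$. So
$h=h_1/h_2$, where $h_1,h_2\in A$ lie in no $\mathfrak p_j$ and are congruent
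modulo each $\mathfrak p_j$. In the formula
$$\ell\bigl(A/(\beta_1,h_i)\bigr)=\sum_j\ord_{\mathfrak p_j}(\beta_1)\,
\ell\bigl(A/(\mathfrak p_j,h_i)\bigr)$$
the right hand side is thus the same for $i=1,2$. This means that
$(\dv h\cdot\dv\beta_1)_q=0$. Near $q$, the divisor $D-\dv h$ is the part of
$\dv J_U$ not supported on the $\Gamma_i$, and is therefore effective. The claim
follows.

Summing over $q$ gives $D\cdot H\geq0$. Hence
$$-2H^2=\dv(J|_S)\cdot H=\sum_i\varepsilon_i\,\Gamma_i\cdot H+D\cdot H\geq0,$$
which is absurd. Therefore $k=0$.
\end{proof}

\begin{cor}\label{curves}
Let $\sC\subset\PP^3\times\Delta$ be a smooth family of connected curves, with
ideal sheaf $\sI$. Let $F,G$ be forms of degrees $m_1,m_2$, with coefficients
holomorphic in $t$, which generate the ideal of $C_t$ for $t\neq0$. If the section
$dF\wedge dG$ of $\Lambda^2(\sI/\sI^2)(m_1+m_2)$ vanishes to order $k\leq3$ along
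$C_0$, then $C_0$ is a complete intersection.
\end{cor}

\begin{proof}
The section $t^{-k}dF\wedge dG$ vanishes nowhere, and the groups $H^1$ and $H^2$
of every $\hol(m)$ on $\PP^3\times\Delta$ are zero. So Serre's construction gives
a vector bundle $\sE$ with an exact sequence
$$0\to\hol(-m_1-m_2)\to\sE\to\sI\to0,$$
and $F,G$ lift to sections $s_i\in H^0(\sE(m_i))$. Then $s_1\wedge s_2$ is a
function of $t$ alone. Restricting to $\sC$, where $\sE$ becomes $\sI/\sI^2$, we
see that it equals $t^k$ times a unit. Since $k\leq3$, condition $(*)$ holds. Hence
$\sE$ splits, and $\sI$ is generated by two forms.
\end{proof}

\begin{remark}
Theorem \ref{split} puts no bound on $k$. For $m_1=m_2$, in the language of
\cite{kumar}, it says that a morphism from $\PP^3$ to the $k$-dimensional
spherical Schubert variety is constant if it avoids the stratum of codimension
four and its closure. A related result in characteristic zero is the theorem of
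Franco, Kleiman and Lascu \cite{fkl}, that self-linked subcanonical subschemes
of codimension two are complete intersections.
\end{remark}

\section{Proof of the main theorem \ref{main}}

By theorem \ref{general} and proposition \ref{cones}, it suffices to give in each
case a key family and a triangular substitution whose free variables have the
degrees listed in the statement. The remaining entries of $\overline d$ are taken
as $d_{b+1},\dots,d_c$.

In cases (3), (4), (5) we use (S), (C), (F) respectively, with the standard
weights and the trivial substitution. Then \eqref{family} eliminates $x$ and $y$
for every $t$, so that $\sX\subset\PP^N\times\Af^1$.

In case (2) we use (S), with the weights \eqref{weights} given by
$$(a_1,\dots,a_5)=\bigl(\tfrac12,\tfrac12,\tfrac12,\tfrac12,\,p-\tfrac32\bigr).$$
The $y_j$ have degrees $p,p,p,p,2$, and $\deg x_{45}=p-1$. We take $b=4$ and
$\psi_{45}=y_5^{(p-1)/2}$, and set the other $\psi_{ij}$ ($i<j$) equal to zero.
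Since $F_5$ does not involve $x_{45}$, (T1) holds. At a point as in (T2), equation
\eqref{rows} for $i=4$ reads $y_5^{(p+1)/2}=0$, so (T2) holds too.

In case (1) write $p=3h+2$, with $h\geq1$. We use (S) with
$$(a_1,\dots,a_5)=\bigl(\tfrac12,\tfrac12,\tfrac12,\tfrac32,\,3h-\tfrac12\bigr).$$
The $y_j$ have degrees $p,p,p,\,3h+1,\,3$, and the degrees of the $x_{ij}$ above
the diagonal are
$$\begin{pmatrix}
\cdot&1&1&2&3h\\
&\cdot&1&2&3h\\
&&\cdot&2&3h\\
&&&\cdot&3h+1\\
&&&&\cdot
\end{pmatrix}.$$
We take $b=3$ and
$$\psi_{35}=y_5^h,\qquad\psi_{45}=y_4,$$
and set the other $\psi_{ij}$ ($i<j$) equal to zero. Now $F_5$ involves neither
$x_{35}$ nor $x_{45}$, and $F_4$ does not involve $x_{45}$, so (T1) holds. At a
point as in (T2), equations \eqref{rows} for $i=3$ and $i=5$ read
$$y_5^{h+1}=0,\qquad -y_4^2=0.$$
This proves (T2), and the theorem. \qed

\section{Final questions}

Our method gives nothing in codimension one or two, nor in dimension $n\geq9$.
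For the latter it would need key families with $\delta(V)\geq10$ and free
variables of prime degree. Is $\delta(V)$ bounded for all key families?

A second question is whether hypothesis $(*)$ can be removed from theorem
\ref{split}. By the proof of corollary \ref{curves}, this would answer the
question of Koll\'ar and Peskine. The hypothesis is needed only for the local
normal form in Step 3.

\begin{thebibliography}{99}

\bibitem{bc} E. Ballico, C. Ciliberto (eds.), \emph{Algebraic curves and projective
geometry (Trento, 1988)}, Lecture Notes in Math. 1389, Springer, 1989.

\bibitem{bcp} I. Bauer, F. Catanese, R. Pignatelli, \emph{The moduli space of
surfaces with $K^2=6$ and $p_g=4$}, Math. Ann. 336 (2006).

\bibitem{cl} F. Catanese, Y. Lee, \emph{Deformation of a generically finite map to
a hypersurface embedding}, J. Math. Pures Appl. 125 (2019).

\bibitem{cr} A. Corti, M. Reid, \emph{Weighted Grassmannians}, in: Algebraic
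geometry, de Gruyter, 2002.

\bibitem{dlt} K. DeVleming, J. Li, S. Torres, \emph{Weighted projective
degenerations of $\PP^n$}, arXiv:2606.21660.

\bibitem{ds} K. DeVleming, D. Stapleton, \emph{Smooth limits of plane curves of
prime degree and Markov numbers}, arXiv:2208.10595.

\bibitem{eh} Ph. Ellia, R. Hartshorne, \emph{Smooth specializations of space
curves: questions and examples}, in: Commutative algebra and algebraic geometry
(Ferrara), Dekker, 1999.

\bibitem{fkl} D. Franco, S. Kleiman, A. Lascu, \emph{Gherardelli linkage and
complete intersections}, Michigan Math. J. 48 (2000).

\bibitem{fulton} W. Fulton, \emph{Intersection theory}, Springer, 1984.

\bibitem{griffin} E. Griffin, \emph{Families of quintic surfaces and curves},
Compositio Math. 55 (1985).

\bibitem{horikawa} E. Horikawa, \emph{On deformations of quintic surfaces},
Invent. Math. 31 (1975).

\bibitem{iim} D. Inoue, A. Ito, M. Miura, \emph{Complete intersection Calabi--Yau
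manifolds with respect to homogeneous vector bundles on Grassmannians},
arXiv:1607.07821.

\bibitem{kumar} S. Kumar, \emph{An approach towards the Koll\'ar--Peskine problem
via the instanton moduli space}, arXiv:1202.1267.

\bibitem{lm} J. M. Landsberg, L. Manivel, \emph{Construction and classification of
complex simple Lie algebras via projective geometry}, Selecta Math. 8 (2002).

\bibitem{mk} N. Mohan Kumar, \emph{Smooth degeneration of complete intersection
curves in positive characteristic}, Invent. Math. 104 (1991).

\bibitem{mori} S. Mori, \emph{On a generalization of complete intersections},
J. Math. Kyoto Univ. 15 (1975).

\bibitem{os} J. C. Ottem, S. Schreieder, \emph{On deformations of quintic and
septic hypersurfaces}, J. Math. Pures Appl. 135 (2020).

\bibitem{ram} A. Ramanathan, \emph{Equations defining Schubert varieties and
Frobenius splitting of diagonals}, Publ. Math. IH\'ES 65 (1987).

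\end{thebibliography}

\end{document}
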